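\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{subproblem}[theorem]{Subproblem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Os}{O^*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Dynamic Geometric Connectivity in the Plane:\\ A Tight Bound for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster fully dynamic data structures for intersection graphs in the plane. They decide in \emph{constant} time whether two objects are connected, and they maintain the number of connected components. For disks whose centers and radii are integers of $n^{o(1)}$ bits, the expected amortized update time is $O(n^{1/2+\eps})$. We show that the exponent $1/2$ is optimal under the online matrix--vector multiplication conjecture. The best previous exponent was $7/8$, due to Chan and Huang (SoCG'24).

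With no assumption on bit length, we improve all three of their exponents: from $4/5$ to $2/3$ for axis-aligned segments, from $20/21$ to $3/4$ for arbitrary segments, and from $7/8$ to $9/11$ for disks.
\end{abstract}

\section{Introduction}

Inserting or deleting one geometric object can alter a linear number of edges of an intersection graph, so dynamic graph connectivity structures~\cite{HLT} do not apply to such graphs directly. Chan~\cite{Chan06} first showed that sublinear updates are nevertheless possible. We study the following version of his problem:
\begin{quote}
Under insertions and deletions in a set of $n$ objects in the plane, decide in constant time whether two given objects are connected, and report the number of connected components.
\end{quote}
The second kind of query is called \emph{global}. It tells us in particular whether the whole graph is connected.

\paragraph{Previous work by Chan, P\u{a}tra\c{s}cu, and Roditty.}
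These authors~\cite{CPR} obtained update times%
\footnote{$\Ot$ suppresses polylogarithmic factors and $\Os$ suppresses a factor $n^\eps$, for any fixed $\eps>0$. Our update bounds are amortized and expected, for operations that do not depend on the random choices. Answers are always correct.}
$\Ot(n^{2/3})$ for axis-aligned segments, $\Os(n^{9/10})$ for arbitrary segments, and $\Os(n^{20/21})$ for disks. Their queries take polynomial time, and global queries are not supported.

\paragraph{Previous work by Afshani and Chan, and by Chan and Huang.}
Afshani and Chan~\cite{AC} achieved constant query time with $\Ot(n^{10/11})$ update time for axis-aligned segments and rectangles. They grouped components according to which recently inserted objects they intersect. Chan and Huang~\cite{CH} sharpened the bound on the number of groups and found a general way to maintain them. This gave update times near $n^{4/5}$, $n^{20/21}$, and $n^{7/8}$ for axis-aligned segments, arbitrary segments, and disks. To our knowledge these are still the best bounds with constant query time. For disks with unrestricted radii, $n^{7/8}$ is the best bound with any sublinear query time.

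\paragraph{Other related work.}
For disks with radii in $[1,\Psi]$, Baumann et al.~\cite{BKK} obtained $\Ot(\Psi)$ update time with polylogarithmic query time, and de Berg et al.~\cite{BHR} recently reduced the space. These bounds are sublinear only when $\Psi$ is. For arbitrary disks, polylogarithmic bounds are known if there are only deletions~\cite{BKK}, or only insertions~\cite{KKK}.

\paragraph{New results.}
Table~\ref{tab} lists our bounds. The main one is $\Os(\sqrt n)$ for disks with integer centers and radii of $n^{o(1)}$ bits (Theorem~\ref{thm:disks}). This covers the usual word-RAM inputs and allows radius ratios up to $2^{n^{o(1)}}$. The exponent is optimal for structures with global queries unless the online matrix--vector multiplication (OMv) conjecture fails (Theorem~\ref{thm:lower}).

For real inputs we improve each bound of Chan and Huang (Theorem~\ref{thm:real}). For arbitrary segments we also improve on the update time of~\cite{CPR}. For axis-aligned segments we match its exponent while making queries constant. We do \emph{not} reach the lower bound in these three cases.

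\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Objects in $\R^2$ & Previous~\cite{CH} & New & Lower bound (OMv)\\
\hline
Axis-aligned segments & $\Ot(n^{4/5})$ & $\Os(n^{2/3})$ & $n^{1/2-\eps}$\\
Arbitrary segments & $\Os(n^{20/21})$ & $\Os(n^{3/4})$ & $n^{1/2-\eps}$\\
Disks, real input & $\Os(n^{7/8})$ & $\Os(n^{9/11})$ & $n^{1/2-\eps}$\\
Disks, $n^{o(1)}$-bit integer input & $\Os(n^{7/8})$ & $\Os(n^{1/2})$ & $n^{1/2-\eps}$\\
\hline
\end{tabular}
\caption{Update time with constant query time, global queries included.}
\label{tab}
\end{table}

\paragraph{Techniques and new ideas.}
One update can split a component into $n$ pieces, but it creates only $O(\log n)$ \emph{new} components on average (Section~\ref{sec:few}). We can therefore preprocess a catalog of components, use it for a long time, and treat the few components outside it individually. Combined with an ordering of low crossing number, in the tradition of Chazelle and Welzl~\cite{CW}, this gives the bounds for real inputs (Sections~\ref{sec:key} and~\ref{sec:dyn}).

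The bound for disks (Section~\ref{sec:disks}) needs two more ideas. First, each component is replaced by $O(1)$ \emph{sentinel} points. The sentinels are moved whenever a new disk intersects many components while avoiding their sentinels, and a potential argument shows that this is rare. Second, the union of the recent disks is stored as a hierarchy of clipped disks, of which only $\Os(1)$ change per update on average.

\section{Recap of the Phase Method}
\label{sec:recap}

By periodic rebuilding, it suffices to process at most $n$ updates starting from the empty set. Let $B\ge\sqrt n$ be the update time we aim for, so that the total time should be $\Os(nB)$. Put $q=\lceil n/B\rceil$. A \emph{component} is a set of objects with connected union. We identify it with that union, and its \emph{size} is its number of objects. Real inputs are assumed to be in general position.

As in~\cite{AC,CH,CPR}, updates are grouped into \emph{phases} of length at most $q$. The objects inserted during the current phase and still present form the set $Q$. All other objects form the set $S$, which only shrinks during the phase. When the phase ends, $Q$ is moved into $S$. The difficulty is that an object of $Q$ may intersect very many components of $S$. We use the following bound from earlier work.

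\begin{lemma}[Chan and Huang~\cite{CH}, building on~\cite{AC}]
\label{lem:cube}
Take $t$ segments or disks and any family of pairwise disjoint components. Call two components equivalent if they intersect the same ones among the $t$ objects. Then there are $O(t^3)$ equivalence classes.
\end{lemma}

We also use the decremental structures of~\cite{Chan06,BKK,CPR}, in the form given in~\cite[Section~5]{CH}. They maintain the components of $S$ explicitly, with their sizes, in $\Os(n)$ time per phase. (For arbitrary segments there is an extra term $\Os(q\sqrt n)$, which is smaller.) When a deletion splits a component, all pieces except a largest one are listed, so each object is listed $O(\log n)$ times per phase. From scratch, components can be computed in $\Ot(n)$ time for disks and axis-aligned segments, and in $\Os(n^{4/3})$ time for arbitrary segments.

Finally, we need to test objects against components. Let $t_0=\sqrt n$ for arbitrary segments, and $t_0=1$ otherwise.

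\begin{lemma}
\label{lem:test}
A component of size $k$ can be preprocessed in $\Os(k)$ time so that the following hold for any query object $s$.
\begin{enumerate}
\item[(a)] We can test whether $s$ intersects the component in $\Os(t_0)$ time. Objects may be deleted from it in $\Os(1)$ amortized time.
\item[(b)] Given $m$ pairwise disjoint preprocessed components from which nothing has been deleted, we can find those that $s$ intersects in $\Os(m+t_0)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from range trees, partition trees~\cite{Mat92}, and dynamic additively weighted nearest neighbor search~\cite{KMRSS}, respectively. It implies (b) when $t_0=1$.

For arbitrary segments, compute the unbounded face of each component in $\Ot(k)$ time~\cite{EGS}, and preprocess it for point location and ray shooting~\cite{HS}. Let $p$ be an endpoint of $s$. If $p$ lies in the unbounded face of a component, one ray shooting query decides whether $s$ intersects it. The other components all enclose $p$. Being disjoint and connected, they are nested, in the order of their leftmost points. If $s$ meets one of them, it meets all those further inside. A binary search with the test of (a) finishes the query.
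\end{proof}

\section{A New Combinatorial Lemma: Few Distinct Components}
\label{sec:few}

Suppose a long segment crossing $n$ disjoint short ones is repeatedly inserted and deleted. Every update changes $n$ components, but the same ones keep coming back. We show that this always happens, using the dyadic division of time familiar from the logarithmic method~\cite{BS}.

Consider at most $n$ updates to an initially empty set, and let $J=\lfloor\log_2 n\rfloor+1$. Let $S_j(t)$ consist of the objects present after update $t$ that were inserted no later than update $2^j\lfloor t/2^j\rfloor$. Thus $S_0(t)$ is the current set, and
\[
S_0(t)\supseteq S_1(t)\supseteq\dots\supseteq S_J(t)=\emptyset .
\]
For $j<J$, the \emph{$j$-th layer} consists of the connected components of $S_j(t)$ that contain an object outside $S_{j+1}(t)$. The \emph{catalog} $\cK(t)$ is the union of the layers. The members of one layer are pairwise disjoint.

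\begin{lemma}
\label{lem:few}
Every connected component of $S_0(t)$ belongs to $\cK(t)$, and
\[
\sum_t |\cK(t)\setminus\cK(t-1)|=O(n\log n).
\]
\end{lemma}

\begin{proof}
A connected component of $S_j(t)$ that is not in the $j$-th layer is a connected component of $S_{j+1}(t)$. The first claim follows by induction.

Fix $j$ and a window of $2^j$ values of $t$ in which $\lfloor t/2^j\rfloor$ is constant. In the window, $S_j$ and $S_{j+1}$ only lose objects, and $|S_j\setminus S_{j+1}|\le 2^j$. So the layer has at most $2^j$ members at the end of the window. An update removes at most one member, namely the one containing the deleted object. Hence at most $2^{j+1}$ components ever belong to the layer during the window. Summing over the windows gives $O(n)$ per layer.
\end{proof}

\section{Solving the Key Subproblem: A Fixed Family of Components}
\label{sec:key}

Lemma~\ref{lem:few} will let us reduce everything to the following situation.

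\begin{subproblem}
\label{sub}
We are given a family $\cC$ of pairwise disjoint components, each of size at most $q$, with total size at most $n$. Components start out \emph{live}, and at most $B$ of them are later \emph{killed}. Live components can be marked and unmarked. In each phase, a set $Q$ of objects starts and ends empty and undergoes $O(q)$ insertions and deletions. A phase also has at most $q$ kills and $O(n)$ changes of marks. We must provide:
\begin{enumerate}
\item[(P1)] for any live component, in $O(1)$ time, an object of $Q$ intersecting it, if there is one;
\item[(P2)] the number of marked live components that intersect no object of $Q$;
\item[(P3)] the partition of $Q$ by connectivity in the union of $Q$ and the live components.
\end{enumerate}
A solution is \emph{efficient} if it takes $\Os(B^2)$ time in total, plus $\Os(n)$ time per phase.
\end{subproblem}

In this section the parameters are as follows.
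\begin{center}
\begin{tabular}{l|ccc}
 & $a$ & $B$ & $q$\\
\hline
axis-aligned segments & $1$ & $n^{2/3}$ & $n^{1/3}$\\
arbitrary segments & $2$ & $n^{3/4}$ & $n^{1/4}$\\
disks & $3$ & $n^{9/11}$ & $n^{2/11}$
\end{tabular}
\end{center}
In each case, up to constant factors,
\begin{equation}
\label{eq:param}
n^{2/3}\le B,\qquad q^2\le B,\qquad nq^a\le B^2,\qquad nq/B^{2/a}\le B/q .
\end{equation}

\subsection{Rounding an Object}

\begin{lemma}
\label{lem:round}
In $\Os(nq^a)$ time we can compute a set $\Sigma$ of $\Os(q^a)$ objects with the following property. Given an object $s$, in $\Os(B)$ time we can find $\Os(1)$ objects of $\Sigma$ and a list of $\Os(B)$ components, such that an unlisted component intersects $s$ if and only if it intersects one of those objects.
\end{lemma}

\begin{proof}
A disk is a point of $\R^3$, and the disks that intersect a fixed disk form a cone. Take a $(1/q)$-cutting of the cones of the disks in $\cC$. It has $\Os(q^3)$ cells~\cite{CEGS}. Put one disk from each cell in $\Sigma$. Given $s$, return the disk of its cell, and list the components of the at most $B$ cones crossing that cell.

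For segments, we use a theorem of de Berg and Schwarzkopf~\cite{dBS}: $m$ segments with $x$ crossings have a $(1/\rho)$-cutting into $O(\rho+x\rho^2/m^2)$ trapezoids. Any $m$ segments of $\cC$ have at most $mq$ crossings, so the bound is $O(\rho)$ when $m>B$ and $\rho$ is a constant. Apply the theorem recursively, for a large constant $\rho$, until each trapezoid meets at most $B$ segments. At depth $d$ there are $O(\rho)^d$ trapezoids, each meeting $O(n/\rho^d)$ segments.

Consider an internal trapezoid $\Delta$ that meets $m$ segments. Clip them to $\Delta$ and dualize their endpoints to lines. Take a cutting of the dual plane into $O((m/B)^2)$ cells, each crossed by $O(B)$ of these lines~\cite{Chaz}. For each cell choose a generic line $\ell$ whose dual point lies in it, and put $\ell\cap\Delta$ in $\Sigma$. Two lines with dual points in the same cell cross the same clipped segments, except for $O(B)$ segments known from the cell. In the axis-aligned case only two directions of lines matter, so $O(m/B)$ cells suffice. In total,
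\[
|\Sigma|\le\sum_d O(\rho)^d\,(q/\rho^d)^a=\Os(q^a).
\]

Given $s$, descend through the at most two trapezoids per depth that contain an endpoint. This cuts $s$ into $O(\log n)$ pieces. Each piece lies in a leaf or is a full chord of an internal trapezoid. For a leaf, list the components of all its segments. For a chord, return the member of $\Sigma$ from its dual cell and list the components of the $O(B)$ exceptions.
\end{proof}

\subsection{Ordering the Components}

Orders of low crossing number exist by~\cite{CW}. The following construction is fast enough for us. It uses the smaller-half argument that also underlies the class splitting in~\cite{CH}.

\begin{lemma}
\label{lem:order}
In $\Ot(n|\Sigma|)$ time we can order $\cC$ so that the components intersecting any one object of $\Sigma$ form $O(n^{2/3}\log n)$ intervals.
\end{lemma}

\begin{proof}
Tabulate all intersections by brute force. Let $N=|\cC|$; we may assume that $N$ exceeds a large constant. Start with the partition of $\cC$ into one class. The \emph{minority} of $\sigma\in\Sigma$ is the sum, over the classes, of the smaller of two numbers: the members that intersect $\sigma$ and the members that do not. Scan $\Sigma$ once. Whenever the minority of $\sigma$ exceeds $\theta=CN^{2/3}\log_2 N$, split every class by $\sigma$.

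A component is on the smaller side of a split at most $\log_2N$ times, so we split by at most $N^{1/3}/C$ objects. By Lemma~\ref{lem:cube}, at most $N/2$ classes result if the constant $C$ is large. Splitting never increases a minority, so at the end all minorities are at most $\theta$.

Order one representative of each class recursively, and then replace each representative by its class. For any $\sigma$, at most $\theta$ representatives and at most $\theta$ components disagree with the majority of their class. So the replacement adds at most $4\theta$ alternations between intersecting and not intersecting. Both these terms and the running times decrease geometrically in the recursion.
\end{proof}

\begin{corollary}
\label{cor:real}
Subproblem~\ref{sub} has an efficient solution for the parameters above.
\end{corollary}

\begin{proof}
Store the intervals of each $\sigma\in\Sigma$. By~\eqref{eq:param}, the preprocessing so far takes $\Os(B^2)$ time. For an inserted object $s$, unite the intervals of the objects returned by Lemma~\ref{lem:round}, and correct the listed components using Lemma~\ref{lem:test}(b). This expresses the components intersecting $s$ as $\Os(B)$ intervals, in $\Os(B)$ time.

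Build a tree of constant depth and degree $n^\eps$ over the order. Record $s$ in lists at the $\Os(B)$ nodes that make up its intervals. For (P1), inspect the lists at the ancestors of a leaf. For (P2), each node counts the marked live leaves below it that are not covered by a nonempty list in its subtree. Changing a list or a mark, or killing a component, affects $O(1)$ counts.

For (P3) we use pair counts, an idea from~\cite{CPR}. An \emph{item} is an ordered pair $(e,e')$ of objects, possibly equal, from the same live component. There are at most $P=nq$ items. For all $s,s'\in Q$ we maintain the number of items with $s\cap e\neq\emptyset$ and $s'\cap e'\ne\emptyset$.

This condition is a Boolean combination of $O(1)$ polynomial inequalities. Each involves at most $a$ parameters of the item and at most $a$ parameters of the query. For such conditions, multi-level range searching gives the following trade-off~\cite[Appendix~A]{AAEKS}. For $P\le M\le P^a$, after $\Os(M)$ preprocessing, a query is answered as a disjoint union of $\Os(P/M^{1/a})$ canonical subsets, whose total size is $\Os(M)$. (For $a=1$ this is a range tree.) With $M=B^2$, a query takes $\Os(B/q)$ time by~\eqref{eq:param}. So an insertion into $Q$ costs $\Os(B)$.

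When a component is killed, remove its items from the counters of the canonical subsets. This costs $\Os(B^2)$ over all kills. Also count, for each $s\in Q$, the number $x_s$ of objects of the component that intersect $s$, and subtract $x_sx_{s'}$ from each pair count. This takes $O(q^2)=O(B)$ time. Finally, (P3) is obtained in $O(q^2)$ time from the graph that joins two objects of $Q$ when they intersect or have a positive count.
\end{proof}

\section{Dynamic Connectivity}
\label{sec:dyn}

We group consecutive phases into \emph{epochs} of at most $B$ updates. One instance of Subproblem~\ref{sub} lasts for one epoch.

\begin{lemma}
\label{lem:reduce}
Suppose that $qt_0=O(B)$ and that Subproblem~\ref{sub} has an efficient solution. Then there is a dynamic connectivity structure with $O(1)$ query time, global queries included, and $\Os(B)$ update time. This remains true if the solution may end the current phase and epoch at an insertion, provided that it does so $\Os(n/B)$ times in all.
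\end{lemma}

\begin{proof}
The set $S$ has its own sequence of at most $n$ updates, in which insertions happen at the ends of phases. Catalogs refer to this sequence.

\paragraph{Epochs.}
At the start of an epoch, compute the catalog and \emph{store} its members of size at most $q$. Create one instance of Subproblem~\ref{sub} for each layer. A stored component is killed when one of its objects is deleted. It is marked when it is a connected component of $S$. The connected components of $S$ that are not stored are \emph{loose}.

A live stored component is a connected subset of $S$. So a connected component $c$ of $S$ is stored exactly when, among the at most $J$ live stored components containing a chosen object of $c$, one has the same size as $c$. Marks can thus be reset at the start of each phase, and maintained during it, in $\Os(n)$ time.

We end the phase and the epoch as soon as there are more than $2B$ loose components. At most $B$ of them have size above $q$. Hence more than $B$ members of the current catalog were absent from the catalog at the start of the epoch. By Lemma~\ref{lem:few}, this happens $O(n\log n/B)$ times. There are therefore $\Os(n/B)$ epochs and $\Os(B)$ phases.

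\paragraph{Loose components.}
Maintain the intersection graph $H$ of $Q$ and the loose components in the structure of~\cite{HLT}, which has polylogarithmic update and query time. A deletion destroys at most one loose component, so $H$ sees $O(B)$ loose components per phase. It therefore undergoes $O(qB)=O(n)$ edge updates.

To find the edges, apply the preprocessing of Lemma~\ref{lem:test} to the components of $S$ at the start of the phase, and later to every listed piece. The unlisted piece of a split inherits the old structure, with the other objects deleted. There are at most $q$ such pieces, and we test them by part (a). All others are tested by part (b). An insertion into $Q$ then costs $\Os(B+qt_0)$. A deletion that creates $m$ loose components costs $\Os(q(m+t_0))$. The total is $\Os(n)$ per phase.

\paragraph{Queries.}
After every update, merge the partition of $Q$ given by $H$ with the partitions (P3) of all layers, and label each object of $Q$ by its class. This takes $\Ot(q)$ time. Every connected component of $S$ is loose or marked, and every live stored component is connected. So two objects of $Q$ get the same label exactly when they are connected.

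For an object of $S$ with component $c$, find an object of $Q$ intersecting $c$, from $H$ or from (P1), and use its label. If there is none, use $c$ itself as the label. A connectivity query compares two labels. The number of components is the number of labels on $Q$, plus the number of isolated loose components, plus the sum of the counts (P2).

Each epoch costs $\Os(B^2)$ and each phase costs $\Os(n)$, for a total of $\Os(nB)$.
\end{proof}

The condition $qt_0=O(B)$ holds in all three cases of Section~\ref{sec:key}. With Corollary~\ref{cor:real} we obtain:

\begin{theorem}
\label{thm:real}
Connectivity queries and global queries among $n$ objects in $\R^2$ can be answered in $O(1)$ time, with expected amortized update time $\Os(n^{2/3})$ for axis-aligned segments, $\Os(n^{3/4})$ for arbitrary segments, and $\Os(n^{9/11})$ for disks.
\end{theorem}

\section{Further Improvement for Disks Using Sentinels}
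\label{sec:disks}

Now let all center coordinates and radii be integers of absolute value at most $U=2^{n^{o(1)}}$. We solve Subproblem~\ref{sub} with $B=\sqrt n$ and $q=\lceil\sqrt n\rceil$. In this section $\Ot$ also hides powers of $\log U$.

Two disjoint input disks are at distance at least $1/(4U)$. Scale by $16U$ and add $1$ to every radius. The intersection graph is unchanged, and any two intersecting disks now share a disk of radius $1$. We rename the new bound on the coordinates $U$.

\subsection{Homes}

We use shifted quadtrees, as in~\cite{Chan98}. Take four quadtrees with half-open square \emph{cells}. Their roots have the same side $W=\Theta(U)$, are shifted by the vectors of $\{0,W/3\}^2$, and each contains all disks. We subdivide down to side about $2^{-8}$, so there are $O(\log U)$ cell sizes.

At any side length $w$, the shifted and unshifted grid lines are at least $w/3$ apart. Hence a component of diameter $x$ lies in a cell of side at most $6x$ in one of the four trees. Fix such a cell as its \emph{home}. A point is \emph{near} a cell of side $w$ if it is within distance $200w$ of the cell's center. Every point is near $O(\log U)$ cells. For a power of two $k\le q$, \emph{class $k$} consists of the components with size in $[k,2k)$.

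\begin{lemma}
\label{lem:pack}
Among pairwise disjoint components of class $k$, each cell is the home of $O(k)$. Consequently, each point is near the homes of $\Ot(k)$ of them.
\end{lemma}

\begin{proof}
Let $c$ have a home of side $w$. Greedily choose disjoint disks of $c$ in decreasing order of radius. The chosen disks, enlarged by a factor of $3$, cover the connected set $c$. So their radii sum to $\Omega(w)$. By Cauchy--Schwarz their total area is $\Omega(w^2/k)$, and the home has area $w^2$.
\end{proof}

A disk is \emph{large} for a cell of side $w$ if its radius is at least $100w$. Divide the plane into $16$ equal sectors around the center of the cell. The \emph{direction} of the disk is the sector containing its center. Choose coordinates with the origin at the center of the cell and with the bisector of the sector pointing up.

\begin{observation}
\label{obs:graph}
Let $s$ be large for the cell, and let $\partial s$ meet the cell. Over $|x|\le w$, the lower half of $\partial s$ is the graph of a $1$-Lipschitz function $f_s$ with $|f_s|\le 2w$. A point of the cell lies in $s$ if and only if it is on or above this graph.
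\end{observation}

Indeed, if $s$ has radius $\rho$, then every abscissa with $|x|\le w$ is within $\rho/4$ of the abscissa of its center, so the slope is less than $1/2$.

\subsection{Sentinels}

For a component $c$ and a set $A\subseteq\R^2$, let $\mu_c(A)=\sum_{d\in c}\operatorname{area}(d\cap A)$. If an input disk $s$ intersects $c$, then $1\le\mu_c(s)=O(nU^2)$.

\begin{lemma}
\label{lem:net}
Given a disk $s$ intersecting a component $c$ of size $k$, in $\Ot(k)$ time we can find $O(1)$ points of $c\cap s$ such that every disk $s'$ with $\mu_c(s\cap s')>\mu_c(s)/2$ contains one of them.
\end{lemma}

\begin{proof}
Each nonempty set $d\cap s$ is convex. It fills at least half of its bounding rectangle aligned with its axis of symmetry. Cut this rectangle into an $m\times m$ grid, for a large constant $m$. In each grid rectangle contained in $d\cap s$, place a point weighted by the area of that rectangle. The boundary of a convex set meets $O(m)$ grid rectangles. So a disk $s'$ as in the statement contains more than a quarter of the total weight. A $(1/4)$-net of the $O(k)$ weighted points with respect to disks has constant size and can be found in linear time~\cite{Mat95}.
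\end{proof}

Every stored component $c$ has $L=O(1)$ numbered points of $c$ called \emph{sentinels}, with a fixed number of them reserved for each of the $16$ directions. For each direction, $c$ may have a \emph{teacher}, which is a previously inserted disk. The sentinels of that direction are then the points that Lemma~\ref{lem:net} gives for the teacher, padded by repetition. Without a teacher they are arbitrary. A component that is stored in two consecutive epochs keeps its teachers and sentinels. Any other component starts without teachers.

A disk \emph{grazes} $c$ if it intersects $c$ but contains none of its sentinels. Its boundary then meets the home of $c$. Suppose an inserted disk $s$ grazes more than $\tau$ live components of one class $k$ in one layer, where $\tau$ is chosen below. Then we \emph{retrain} class $k$ and end the epoch. Retraining means the following. For each of these components, if $s$ is large for its home, $s$ becomes its teacher in the direction of $s$. After every $\lceil\sqrt n/k\rceil$ retrainings of class $k$, we also erase all teachers in that class. A retraining takes $\Ot(n)$ time, and sentinels never move within an epoch.

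\begin{lemma}
\label{lem:retrain}
For a suitable $\tau=\Ot(\sqrt n)$, each class is retrained $O(\sqrt n)$ times during the $n$ updates.
\end{lemma}

\begin{proof}
Fix $k$. Choose $\Lambda=\Ot(1)$ to exceed every possible $\log_2\mu_c(s)$ by at least $1$. A stored component $c$ of class $k$ has a potential for each direction. It is $\log_2\mu_c(s')$ if the teacher is $s'$, and $\Lambda$ if there is no teacher. Potentials lie in $[0,\Lambda]$.

By Lemma~\ref{lem:few}, newly stored components add $\Ot(n)$ to the total potential over all epochs. Erasing the teachers adds $\Ot(n/k)$, which is $\Ot(\sqrt n)$ per retraining.

Consider a retraining caused by $s$. The grazed components $c$ are pairwise disjoint, and they are of four kinds.
\begin{enumerate}
\item The disk $s$ is not large for the home of $c$. Then the center of $s$ is near that home. By Lemma~\ref{lem:pack} there are $\Ot(k)$ such components, and their potential is unchanged.
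\item The disk $s$ is large and $c$ has no teacher in its direction. The potential drops by at least $1$.
\item The disk $s$ is large, the teacher in its direction is $s'$, and $c\cap s\subseteq s'$. As $s$ avoids the sentinels, $\mu_c(s)=\mu_c(s\cap s')\le\mu_c(s')/2$. The potential drops by at least $1$.
\item The disk $s$ is large, the teacher is $s'$, and $c$ has a point in $s\setminus s'$. It also has a sentinel in $s'\setminus s$. By Observation~\ref{obs:graph}, the graphs of $f_s$ and $f_{s'}$ cross at a point near the home of $c$. Only $O(\sqrt n/k)$ disks are currently teachers in class $k$, and each of their circles crosses $\partial s$ at most twice. By Lemma~\ref{lem:pack} there are $\Ot(\sqrt n)$ components of this kind. Each gains at most $\Lambda$.
\end{enumerate}
Thus a retraining lowers the total potential by at least $\tau-\Ot(\sqrt n)$, even after paying for the erasures. The hidden factor does not depend on $\tau$. For a sufficiently large $\tau=\Ot(\sqrt n)$, the drop is at least $\tau/2$, and the number of retrainings is $\Ot(n)/\tau=O(\sqrt n)$.
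\end{proof}

Lemma~\ref{lem:reduce} permits this many early endings. So from now on we may assume that every disk of $Q$ grazes $\Ot(\sqrt n)$ components.

\subsection{Regions and Patches}

Split $\cC$ into \emph{groups} by class and by quadtree. Consider one group, with $N\le n/k$ components of class $k$. Fix a large integer constant $h$, and put
\[
g=N/\sqrt n,\qquad r=g^{1/h}\le n^{1/(2h)} .
\]
If $g\le1$, we \emph{set aside} the whole group. Otherwise, for $0\le i\le h$, call a cell \emph{$i$-heavy} if it contains the homes of more than $N/r^i$ components of the group. The \emph{level-$i$ regions} are the maximal cells that are not $i$-heavy.

The regions of one level tile the root, which is the only level-$0$ region. Regions form a tree of depth $h$, in which a square occurring at several levels counts once for each. Heavy cells of equal size are disjoint. So a level-$i$ region contains $\Ot(r^{j-i})$ level-$j$ regions.

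Set aside the components whose homes are $h$-heavy. By Lemma~\ref{lem:pack} there are $\Ot(gk)=\Ot(\sqrt n)$ of them. If this is more than half of the group, set aside the rest as well. Let $X$ be the set of remaining components. If $X$ is nonempty, then $|X|\ge N/2$. Each member of $X$ lies in one region of each level, and a level-$h$ region contains at most $\sqrt n$ members.

We first show that a union of disks looks simple inside most cells.

\begin{lemma}
\label{lem:cover}
For a set $A$ of disks and a cell $R$, we can compute in $\Ot(|A|)$ time a subset $V(A,R)\subseteq A$ such that:
\begin{enumerate}
\item[(a)] $V(A,R)$ covers the same points of $R$ as $A$ does;
\item[(b)] if $A'\subseteq A$, then $V(A,R)\cap A'\subseteq V(A',R)$;
\item[(c)] $|V(A,R)|\le\alpha+x_R$, where $\alpha=O(\log U)$ and the numbers $x_R\ge0$ sum to $O(|A|\log U)$ over all cells of the quadtree.
\end{enumerate}
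\end{lemma}

\begin{proof}
Let $w(s)$ be the largest cell size for which the disk $s$ is large. The disk meets $O(1)$ cells of this size. For each such cell, put $s$ in one of $17$ \emph{buckets} belonging to the cell: the \emph{full} bucket if $s$ contains the cell, and otherwise the bucket of its direction.

In a direction bucket, let $f$ be the lower envelope of the functions $f_s$. The \emph{owner} of an abscissa is the disk attaining $f$ there, with ties broken by insertion time. Two circles cross at most twice, so the owners form a Davenport--Schinzel sequence of order $2$~\cite{SA}. All envelopes together therefore have $O(|A|)$ breakpoints.

Let $R$ have side $v$ and center $o$. The set $V(A,R)$ contains every disk with $w(s)<v$ that meets $R$. In addition, for every cell containing $R$, it contains
\begin{itemize}
\item the oldest disk of the full bucket, and
\item for each nonempty direction bucket, in the coordinates of that bucket, the owner of $o_x$ and the owners of all $x$ in the projection of $R$ with $|f(x)-o_y|\le 3v$.
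\end{itemize}
Property (b) is immediate.

For (a), we need only consider a point $p\in R$ covered by a disk of a direction bucket of a cell containing $R$. Then $f(p_x)\le p_y\le o_y+v$. If $f(p_x)\ge o_y-3v$, the owner of $p_x$ was chosen, and it contains $p$. Otherwise $f(o_x)<o_y-2v$. The owner $u$ of $o_x$ then has $f_u(p_x)<o_y-v\le p_y$, so it contains $p$.

For (c), if a bucket contributes an owner of some $x$ with $|f(x)-o_y|\le3v$, then its whole envelope over the projection of $R$ is near $R$. So each of the $O(\log U)$ buckets contributes $O(1)$ disks, plus one for each of its breakpoints near $R$. Let $x_R$ count these breakpoints and the disks with $w(s)<v$ that meet $R$. Each breakpoint and each disk is counted by $O(1)$ cells of each size.
\end{proof}

For every region $R$ we maintain a set $A(R)\subseteq Q$ of disks \emph{pushed} to $R$, with $A(\text{root})=Q$. Every region other than the root also has a set $K(R)$ of \emph{kept} disks. Let $\lambda=\Ot(1)$ be a threshold chosen below. Whenever $A(P)$ changes, we do the following for each child $R$ of $P$:
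\begin{quote}
Compute $Z=V(A(P),R)\setminus A(R)$. If $|Z|\le\lambda$, set $K(R)=Z$. Otherwise set $K(R)=\emptyset$ and insert the disks of $Z$ into $A(R)$, one at a time.
\end{quote}
A disk leaves $A(R)$ only when it is deleted from $Q$. For $s\in K(R)$, we call $s\cap R$ a \emph{patch}; its level is that of $R$. Applying Lemma~\ref{lem:cover}(a) level by level gives the invariant:
\begin{quote}
$(\ast)$ A point covered by $Q$ lies in a patch, or is covered by $A(R)$ for its level-$h$ region $R$.
\end{quote}

\begin{lemma}
\label{lem:push}
For a suitable $\lambda=\Ot(1)$, a phase has $\Ot(q)$ insertions into the sets $A(R)$ and $\Ot(rq)$ recomputations of sets $K(R)$. Maintaining these sets takes $\Ot(rn)$ time per phase.
\end{lemma}

\begin{proof}
We compare the rule with a choice made in hindsight, as Brodal and Fagerberg~\cite{BF} do for edge orientations. Fix a region $P$ that receives $T\le O(q)$ insertions, and measure time by the changes to $A(P)$. Divide the lifetime of each disk in $A(P)$ into $O(\log n)$ dyadic intervals. Let $A_I$ be the set of disks that use the interval $I$. Then $\sum_I|A_I|=\Ot(T)$.

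For a child $R$ of $P$, call the pair $(s,R)$ \emph{costly} if $s\in V(A_I,R)$ for some $I$ with $|V(A_I,R)|>2\alpha$. For such $I$ and $R$, Lemma~\ref{lem:cover}(c) gives $|V(A_I,R)|\le2x_R$. Hence there are $\Ot(T)$ costly pairs.

At any time, $A(P)$ is the union of the $O(\log n)$ sets $A_I$ whose intervals contain that time. By Lemma~\ref{lem:cover}(b), $V(A(P),R)$ lies in the union of the corresponding sets $V(A_I,R)$. So only $O(\alpha\log n)$ of its disks form non-costly pairs with $R$. Take $\lambda$ to be twice this bound.

Whenever we push a set $Z$, at least half of its pairs are then costly, and no pair is pushed twice. The children of $P$ thus receive $\Ot(T)$ insertions in all. Since $h$ is a constant, the total over all regions is $\Ot(q)$. Each change to a set $A(P)$ causes $\Ot(r)$ recomputations, each taking $\Ot(q)$ time.
\end{proof}

\subsection{Summaries}

A patch \emph{catches} a component if it contains one of its sentinels. We want to count the components that are not caught, and to know which patches catch a common component.

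We use the partition theorem of Agarwal and Matou\v{s}ek~\cite{AM}, in the following form. For a constant $\beta$, any $m$ points in the plane can be divided in $O(m)$ time into parts with sizes between $m/(8\beta)$ and $\max\{1,m/\beta\}$. Each part has an \emph{enclosure} of constant complexity. Every disk or halfplane \emph{crosses} (intersects without containing) at most $c_0\sqrt\beta$ enclosures, where $c_0\ge1$ is an absolute constant.

Build a tree whose nodes are subsets of $X$, with root $X$. For a node $Y$ and each $\ell\le L$, apply the theorem to the $\ell$-th sentinels of the members of $Y$. The resulting parts are the \emph{$\ell$-children} of $Y$. Thus the children of $Y$ form $L$ different partitions of $Y$.

Let $d_i=\lfloor 2i\log_\beta r\rfloor$, and stop at depth $d_h$. Note that $\beta^{d_h}\le g^2\le N$. The nodes of depth $d_i$ are the \emph{level-$i$ nodes}; again, a node occurring at several levels counts once for each. Fix a constant $\delta>0$ much smaller than $1/h$, and choose $\beta$ so large that $(32Lc_0)^{d_h}\le n^\delta$.

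A node \emph{meets} a region if one of its members lies in the region. It is \emph{uniform} for a set of patches if each of these patches catches all of its members or none.

\begin{lemma}
\label{lem:tree}
\begin{enumerate}
\item[(a)] A level-$i$ node has $O(N/r^{2i})$ members, and each component belongs to at most $n^\delta$ level-$i$ nodes.
\item[(b)] Each level-$i$ region is met by $O(n^\delta r^i)$ level-$i$ nodes.
\item[(c)] Given $e\ge1$ patches and a level-$i$ node with $i<h$, we can partition the node into $O(n^\delta r^2)$ level-$(i+1)$ nodes, all but $\Ot(e^Ln^\delta r)$ of which are known to be uniform. This takes $\Ot(e\,n^\delta r^2)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
A node of depth $d$ has between $|X|/(8\beta)^d$ and $N/\beta^d$ members, and each component is in $L^d$ such nodes. This gives (a).

For (b), first count the nodes all of whose members lie in the region $R$. Since $R$ contains at most $N/r^i$ components, there are at most $L^{d_i}(N/r^i)(8\beta)^{d_i}/|X|=O(n^\delta r^i)$ of them. Any other node meeting $R$ has one member inside $R$ and another disjoint from $R$. Every enclosure on its path from the root contains a sentinel of each of these two members. So it is crossed by one of the four halfplanes defining $R$. There are at most $(4Lc_0\sqrt\beta)^{d_i}\le n^\delta r^i$ such paths.

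For (c), the patches are defined by at most $5e$ disks and halfplanes. A \emph{test} is a pair $(\ell,\gamma)$, where $\ell\le L$ and $\gamma$ is one of these ranges. Descend from the given node. A test $(\ell,\gamma)$ becomes \emph{resolved} when we enter an $\ell$-child whose enclosure is not crossed by $\gamma$. At each node, continue into all $\ell$-children, for the smallest $\ell$ that has an unresolved test, or for $\ell=1$ if there is none. We reach at most $(8\beta)^{d_{i+1}-d_i}=O(n^\delta r^2)$ nodes of level $i+1$, and they partition the given node. Those with all tests resolved are uniform.

A path to any other node consists of at most $L$ stretches, with one value of $\ell$ in each. Within a stretch, a single range crosses all enclosures except possibly the last. There are $\Ot(e^L)$ ways to choose the lengths of the stretches and these ranges. For each choice there are at most $(8\beta)^L(c_0\sqrt\beta)^{d_{i+1}-d_i}=O(n^\delta r)$ paths.
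\end{proof}

Call a level-$i$ node \emph{bad} if it meets more than $n^{2\delta}$ level-$i$ regions. By (b) there are $\Ot(n^{-\delta}r^{2i})$ bad nodes of level $i$. By (a), the bad nodes of all levels contain $\Ot(n^{-\delta}N)\le N/2$ components, for large $n$. Remove these components from the tree and make them a new group, which is treated in the same way. This happens $O(\log n)$ times. We may therefore assume that \emph{no node is bad}.

The tree has its own marks, which are set in Section~\ref{sec:together}. Let $Y$ be a level-$i$ node and $E$ a set of patches of levels below $i$. Let $\Pi$ consist of $E$ and all patches of level at least $i$. The \emph{summary} of $(Y,E)$ has two parts:
\begin{itemize}
\item the number of marked live members of $Y$ that are caught by no patch of $\Pi$;
\item the patches of $\Pi$ that catch a live member of $Y$, partitioned by the transitive closure of the relation ``catch a common live member of $Y$''.
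\end{itemize}
As $Y$ is not bad, the summary has size $|E|+\Ot(n^{2\delta}r^{h-i})$. For each node $Y$ of levels $0,\dots,h$, we store the summary of $(Y,\emptyset)$ and the number of live members.

\begin{lemma}
\label{lem:summary}
The stored summaries can be maintained in $n^{O(h\delta)}r\sqrt n$ time per change of a set $K(R)$ and per kill, and in $\Ot(n^\delta)$ time per change of a mark.
\end{lemma}

\begin{proof}
We describe how to compute the summary of $(Y,E)$, for a level-$i$ node $Y$, from the stored summaries of deeper levels. Let $E'$ be $E$ together with the patches of the level-$i$ regions that $Y$ meets. We always start with $E=\emptyset$, so $|E'|=\Ot(n^{2\delta})$ throughout the recursion.

If $i=h$, test the $O(N/g^2)=O(\sqrt n/r^h)$ members of $Y$ against $E'$. Otherwise, partition $Y$ by Lemma~\ref{lem:tree}(c) with respect to $E'$. (If $E'$ is empty, any partition into level-$(i+1)$ descendants will do.) For each part $Y'$ that has a live member, obtain the summary of $(Y',E')$ as follows.
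\begin{itemize}
\item If $Y'$ is uniform and no patch of $E'$ catches its members, use the stored summary.
\item If $Y'$ is uniform and some patches of $E'$ catch its members, the count is $0$. These patches and all patches in the stored summary form a single class.
\item If $Y'$ is not known to be uniform, recurse.
\end{itemize}
Add the counts and merge overlapping classes. The time $T_i$ satisfies
\[
T_h\le n^{O(\delta)}\sqrt n/r^h,\qquad
T_i\le n^{O(\delta)}\bigl(r\,T_{i+1}+r^2\cdot r^{h-i-1}\bigr).
\]
Since $r^h=g\le\sqrt n$, this gives $T_i\le n^{O(h\delta)}r\sqrt n/r^i$.

Suppose $K(R)$ changes, where $R$ has level $j$. A stored summary can change only at a node of some level $i\le j$ that meets the level-$i$ ancestor of $R$. By Lemma~\ref{lem:tree}(b) there are $O(n^\delta r^i)$ such nodes. Recompute them from level $j$ up to level $0$, in total time $\sum_iO(n^\delta r^i)\,T_i$.

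After a kill, recompute the $O(n^\delta)$ nodes containing the component, again from the bottom up. When a mark changes, only the counts at these nodes are affected. We adjust them by testing the component against the $\Ot(1)$ patches of its own regions.
\end{proof}

By Lemmas~\ref{lem:push} and~\ref{lem:summary}, the patches and kills of a phase cost $n^{1+O(h\delta)}r^2$ time. Recall that $r^2\le n^{1/h}$. Choosing first $h$ large and then $\delta$ small makes this $\Os(n)$. The trees are built in $\Os(n)$ time.

\subsection{Putting the Pieces Together}
\label{sec:together}

Intersections that the patches may miss are recorded explicitly. A \emph{batch} of a disk $s\in Q$ is a set of $\Ot(\sqrt n)$ live components that intersect $s$. We create the following batches:
\begin{itemize}
\item when $s$ is inserted, one for the components it grazes, and one for the set-aside components it intersects;
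\item when $s$ is pushed to a level-$h$ region of a group, one for the components of the group in that region that intersect $s$.
\end{itemize}
A batch disappears when its disk is deleted, and a killed component is removed from its batches. By Lemma~\ref{lem:push}, a phase creates $\Ot(q)$ batches, of total size $\Ot(n)$. A component is \emph{attached} while it belongs to a batch. We mark a component in its tree when it is marked in Subproblem~\ref{sub} and is not attached.

All batches except those of grazed components are found with Lemma~\ref{lem:test}. To find grazed components, use an $L$-level partition tree on the sentinels~\cite{AM}. It expresses the components with no sentinel in $s$ as $\Os(\sqrt n)$ disjoint canonical subsets, and each component is in $\Os(1)$ canonical subsets. Over each canonical subset build a balanced binary tree. At each of its nodes store the additively weighted Voronoi diagram of the disks of the components below. This takes $\Os(n)$ time in all. Descending only where $s$ intersects some disk, we report the grazed components in $\Ot(1)$ time each. At most $B$ of those reported have been killed, and we skip them.

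By $(\ast)$ and the definition of the batches, we have:
\begin{quote}
$(\ast\ast)$ Suppose $s\in Q$ intersects a live component $c$ that is not attached. Then $c$ is not set aside, $s$ contains a sentinel of $c$, and this sentinel lies in a patch of the group of $c$.
\end{quote}

\paragraph{Providing (P1) and (P2).}
For an attached component, return the disk of one of its batches. For the others, keep a partition tree of constant depth on all sentinels. It expresses the sentinels in a disk as $\Os(\sqrt n)$ canonical subsets, and each sentinel is in $O(1)$ canonical subsets. Record each disk of $Q$ in lists at its canonical subsets. A query inspects $O(1)$ lists, and it is correct by $(\ast\ast)$.

Also by $(\ast\ast)$, the number (P2) is the sum of the counts at the roots of the trees, plus the number of live set-aside components that are marked and not attached.

\paragraph{Providing (P3).}
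Fix a random order of $\cC$. For a batch $F$ and a disk $s\in Q$, the \emph{witness} of $(F,s)$ is the first component of $F$ that has a sentinel in $s$, if there is one. (Random witnesses are used similarly in~\cite{BKK}.) To find it in $\Ot(1)$ time, keep a balanced tree over $F$ in this order, with a dynamic nearest neighbor structure~\cite{KMRSS} for the sentinels below each node.

A phase has $\Ot(q^2)=\Ot(n)$ pairs $(F,s)$. For each pair the candidates only disappear, in an order independent of the random one. So its witness changes $O(\log n)$ times in expectation.

Maintain, again by~\cite{HLT}, a graph on $Q$ and the live components. It joins intersecting disks of $Q$, joins each disk to the members of its batches, and joins $s$ to the witness of each pair $(F,s)$. There are $\Ot(n)$ expected edge updates per phase. After each operation on $Q$ or kill, take the partition of $Q$ given by this graph. Then merge the disks whose patches lie in a common class of a root summary. This takes $\Os(\sqrt n)$ time.

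Only connected disks are merged. Conversely, let $s,s'\in Q$ intersect the same live component $c$. Suppose first that $c$ belongs to a batch $F$ of a disk $u$. If $s$ grazes $c$, then $s,c,u$ is a path in the graph. Otherwise $(F,s)$ has a witness, which is adjacent to both $s$ and $u$. The same holds for $s'$, so $s$ and $s'$ are merged.

Suppose instead that $c$ is not attached. By $(\ast\ast)$, $s$ and $s'$ contain sentinels of $c$ that lie in patches of some disks $u$ and $u'$. Both patches catch $c$, so $u$ and $u'$ are merged. Also $s$ intersects $u$, and $s'$ intersects $u'$. Again $s$ and $s'$ are merged.

\medskip
This is an efficient solution of Subproblem~\ref{sub} for $B=\sqrt n$. Every structure is built and maintained in $\Os(n)$ time per epoch, which also bounds the space. Lemmas~\ref{lem:reduce} and~\ref{lem:retrain} now give our main result.

\begin{theorem}
\label{thm:disks}
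For $n$ disks in $\R^2$ whose center coordinates and radii are integers of absolute value at most $2^{n^{o(1)}}$, connectivity queries and global queries can be answered in $O(1)$ time, with $\Os(\sqrt n)$ expected amortized update time and $\Os(n)$ expected space.
\end{theorem}

The points and weights in Lemma~\ref{lem:net} can be rounded to $O(\log U)$ bits, and all geometric tests have constant algebraic degree. So for $U=n^{O(1)}$ the structure runs on a word RAM, which is the model of the lower bound below.

\section{A Matching Lower Bound}

In the OMv problem we are given an $m\times m$ Boolean matrix $M$ and then $m$ Boolean vectors $v$. Each product $Mv$ must be output before the next vector arrives. The \emph{OMv conjecture}~\cite{HKNS} states that no randomized algorithm does this in $O(m^{3-\eps})$ total time, for any $\eps>0$. Dallant and Iacono~\cite{DI} proved conditional lower bounds in a similar spirit for dynamic geometric measure and covering problems.

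\begin{theorem}
\label{thm:lower}
Assume the OMv conjecture, and let $\eps>0$. No data structure can decide whether the intersection graph of $n$ disks is connected with both amortized update time and query time $O(n^{1/2-\eps})$. This holds even for integer inputs bounded by $n^{O(1)}$, and it also holds for axis-aligned segments.
\end{theorem}

\begin{proof}
Let $W=100m$ and $\rho=(Wm)^2$. For every entry $M_{ij}=1$, insert a unit disk centered at $(Wj,10i)$. These disks are pairwise disjoint. Let $D_j$ be the disk of radius $20m$ centered at $(Wj,0)$. It meets the unit disks of column $j$ and no others. Keep $D_0$ present. When a vector $v$ arrives, use $O(m)$ updates to make $D_j$ present exactly when $v_j=0$.

To compute $(Mv)_i$, temporarily insert the two disks of radius $\rho$ centered at $(0,\,10i\pm(5+\rho))$. Over $|x|\le Wm$, their boundaries are at vertical distance between $5$ and $6$ from the line $y=10i$. They avoid the unit disks of row $i$, together they meet all other unit disks, and both meet every $D_j$. So the graph is disconnected exactly when some $j$ has $M_{ij}=v_j=1$.

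We have $n=O(m^2)$, and we make $O(m^2)$ updates and queries in all. The assumed structure would solve OMv in $O(m^{3-2\eps})$ time.

For axis-aligned segments, represent $M_{ij}=1$ by the cross formed by $[4j-1,4j+2]\times\{4i+1\}$ and $\{4j+1\}\times[4i-1,4i+2]$. Replace $D_j$ by a long segment on the line $x=4j$. Keep long segments on all lines $y=4i$ for $0\le i\le m$. To compute $(Mv)_i$, temporarily delete the one on $y=4i$. The same argument applies.
\end{proof}

Theorems~\ref{thm:disks} and~\ref{thm:lower} determine the exponent for disks with word-size inputs, under the OMv conjecture. The lower bound uses global queries, and we do not know the right exponent if only pairs of objects are queried. We also leave open whether $\Os(\sqrt n)$ is achievable for segments, where Lemma~\ref{lem:pack} has no analogue, and for disks with arbitrary real inputs, where the potential in Lemma~\ref{lem:retrain} is unbounded.

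\end{document}
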